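\documentclass[12pt,twoside]{amsart}

\usepackage[letterpaper,margin=1.05in]{geometry}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{introthm}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\title[Stationary states and the Jordan decomposition]
{Stationary states for an inner action and the Jordan decomposition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Ben Ayun's theorem that, when a $C^*$-algebra is generated by a
countable group of unitaries acting by conjugation, its stationary states form a Choquet
simplex. A single identity shows that the positive part of a self-adjoint stationary
functional has central support in the bidual, and the lattice property follows at once.
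We use only two textbook results, the Jordan decomposition and Choquet's description of
simplices by lattices. The same identity recovers the characterization of extreme
stationary states by factoriality.
\end{abstract}

\maketitle

\section{Introduction}
The tracial states of a unital $C^*$-algebra $A$, when there are any, are well known to
form a Choquet simplex; see \cite{BR24} for a proof and for the history. Suppose that $A$
is generated by a countable group $\Gamma$ of unitaries. Traces are then the states fixed
under conjugation by $\Gamma$, and one may relax this condition by asking for invariance
only on average. Given a probability measure $\mu$ on $\Gamma$, a state $\varphi$ is called
\emph{$\mu$-stationary} when
\[
    \varphi(a)=\sum_{g\in\Gamma}\mu(g)\,\varphi(g^*ag),\qquad a\in A.
\]
We write $S_\mu(A)$ for the set of these states, and refer to Hartman and Kalantar
\cite{HK23} for their general theory. Hartman and Vigdorovich asked whether $S_\mu(A)$ is a
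simplex as well, and Ben Ayun \cite{BA26} proved that it is. We give a simpler proof of
this result.

\begin{introthm}[Theorem~\ref{thm:simplex}]
Suppose that a unital separable $C^*$-algebra $A$ is generated by a countable subgroup
$\Gamma\leq U(A)$, and that the support of $\mu\in\operatorname{Prob}(\Gamma)$ generates
$\Gamma$ as a semigroup. Then the set $S_\mu(A)$ of stationary states for the conjugation
action is a Choquet simplex.
\end{introthm}

There are two proofs in \cite{BA26}. The first shows that the Ces\`aro averages of the
Markov operator are asymptotically central with respect to every stationary state. The
second identifies the extreme stationary states with the factorial ones by means of a mean
ergodic theorem, and then compares GNS representations up to quasi-equivalence. Both obtain
the simplex property from Batty's theorem on invariant states of semigroups of positive maps
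\cite[Theorem~6.1]{Bat82}. In related earlier work, Bader, Boutonnet, Houdayer and Peterson
\cite[Proposition~2.7]{BBHP22} used ergodic averaging to show that, on a von Neumann algebra
with a faithful normal stationary state, all normal stationary states factor through a
conditional expectation onto the fixed-point algebra.

Our proof uses neither Batty's theorem nor ergodic averages, and it involves no estimates.
We simply write down the lattice operation: the supremum of a self-adjoint stationary
functional $f$ and $0$ is the positive part $f_+$ of its Jordan decomposition. The reason is
the maximum principle. If $p\in A^{**}$ is the support of $f_+$, then the harmonic function
$g\mapsto f(g^*pg)$ attains its maximum at the identity. It is therefore constant, and this
forces $p$ to be central.

The ingredients have precedents. Checking the lattice property is the classical route to the
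simplex of invariant measures \cite[Section~12]{Phe01} and to that of traces; compare
\cite[Section~2]{CP79}. The center of the bidual is used for traces in \cite{BR24}. For
\emph{positive} $f$, the centrality of $p$ is equivalent to the fact, proved in
\cite[Section~4]{BA26}, that the GNS vector of a stationary state is separating; this is in
turn an analogue of the quasi-invariance of stationary measures. Our observation is that the
same kind of positivity argument applies to a \emph{difference} of stationary states, and
that in this form it proves the whole theorem.

The proof occupies Section~\ref{sec:lattice}. In Section~\ref{sec:extreme}, which is not
needed for it, we deduce the description of the extreme points.

\section{Preliminaries}
\subsection{Simplices and stationary functionals}
Throughout, $A$, $\Gamma$ and $\mu$ are as in Theorem~1. A metrizable compact convex set $K$
is a \emph{Choquet simplex} when each of its points is the barycenter of exactly one
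probability measure carried by the extreme points of $K$. We use the following equivalent
formulation, which is often taken as the definition \cite[Section~10]{Phe01}.

\begin{prop}[Choquet]\label{prop:choquet}
Let $K$ be a metrizable compact convex subset of a locally convex space, contained in a
closed hyperplane that misses $0$, and let $C=\{t\varphi:t\geq0,\ \varphi\in K\}$. Then $K$
is a Choquet simplex if and only if $C-C$, ordered by the cone $C$, is a vector lattice.
\end{prop}

Let $A^*_{\mathrm{sa}}$ be the real space of bounded self-adjoint functionals on $A$, with
its usual order, and let
\[
    V=\Bigl\{f\in A^*_{\mathrm{sa}}:
      f(a)=\sum_{g\in\Gamma}\mu(g)f(g^*ag)\text{ for all }a\in A\Bigr\}
\]
be the subspace of stationary ones. The series $\sum_g\mu(g)g^*ag$ converges in norm, so $V$
is weak$^*$ closed. Hence
\[
    S_\mu(A)=\{f\in V:f\geq0,\ f(1)=1\}
\]
is weak$^*$ compact and convex. It is metrizable because $A$ is separable, and nonempty by
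the Markov--Kakutani theorem.

\subsection{The bidual and the Jordan decomposition}
We identify each $f\in A^*$ with its normal extension to the von Neumann algebra $A^{**}$.
This identification preserves norm and order. Iterating the stationarity of $f\in V$ gives
\begin{equation}\label{eq:stationary}
    f(x)=\sum_{g\in\Gamma}\mu^{*n}(g)\,f(g^*xg),\qquad n\geq1,
\end{equation}
for $x\in A$. The right-hand side is a norm-convergent series of normal functionals of $x$,
so \eqref{eq:stationary} holds for all $x\in A^{**}$.

The \emph{support} of a positive functional $\psi$ is the smallest projection $p\in A^{**}$
with $\psi(1-p)=0$. The next statement holds in every $C^*$-algebra; see
\cite[Section~1.14]{Sak71} or \cite[Theorem~III.4.2]{Tak79}.

\begin{prop}[Jordan decomposition]\label{prop:jordan}
Every $f\in A^*_{\mathrm{sa}}$ is, in a unique way, a difference $f=f_+-f_-$ of positive
functionals with orthogonal supports.
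\end{prop}

If $p$ is the support of $f_+$, then $f_+(1-p)=f_-(p)=0$, and so by Cauchy--Schwarz
\begin{equation}\label{eq:positive.part}
    f_+(x)=f(px),\qquad x\in A^{**}.
\end{equation}

\section{The lattice structure of stationary functionals}\label{sec:lattice}

\begin{lem}\label{lem:central}
Let $f\in V$. Then the support $p$ of $f_+$ is central in $A^{**}$.
\end{lem}

\begin{proof}
By \eqref{eq:positive.part}, $f(p)=f_+(1)$. Taking $x=p$ in \eqref{eq:stationary}, we get
\[
    0=\sum_{g\in\Gamma}\mu^{*n}(g)\bigl(f(p)-f(g^*pg)\bigr)
     =\sum_{g\in\Gamma}\mu^{*n}(g)\bigl(f_+(1-g^*pg)+f_-(g^*pg)\bigr).
\]
Every term on the right is nonnegative, and each $g\in\Gamma$ satisfies $\mu^{*n}(g)>0$ for
some $n$. Hence $f_+(1-g^*pg)=0$, that is, $p\leq g^*pg$, for all $g\in\Gamma$. Replacing
$g$ by $g^{-1}$ gives the reverse inequality. Thus $p$ commutes with $\Gamma$, whose linear
span is ultraweakly dense in $A^{**}$.
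\end{proof}

\begin{thm}\label{thm:simplex}
For every $f\in V$, the functional $f_+$ belongs to $V$ and is the least upper bound of $f$
and $0$ in $A^*_{\mathrm{sa}}$. Consequently, $S_\mu(A)$ is a Choquet simplex.
\end{thm}

\begin{proof}
Let $p$ be the support of $f_+$, which is central by Lemma~\ref{lem:central}. For $a\in A$,
equations \eqref{eq:stationary} and \eqref{eq:positive.part} give
\[
    f_+(a)=f(pa)=\sum_{g\in\Gamma}\mu(g)f(p\,g^*ag)=\sum_{g\in\Gamma}\mu(g)f_+(g^*ag),
\]
so $f_+\in V$. Clearly $f_+\geq0$ and $f_+\geq f$. Let $\psi\in A^*_{\mathrm{sa}}$ also
satisfy $\psi\geq0$ and $\psi\geq f$. For $a\geq0$, centrality gives $0\leq pa\leq a$, and
therefore
\[
    \psi(a)\geq\psi(pa)\geq f(pa)=f_+(a).
\]
This proves the first assertion. It follows that $V$ is a vector lattice, with
$f\vee h=h+(f-h)_+$. Its positive cone $C$ consists of the nonnegative multiples of elements
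of $S_\mu(A)$, and $V=C-C$. By Proposition~\ref{prop:choquet}, $S_\mu(A)$ is a Choquet
simplex.
\end{proof}

The Jordan decomposition does not produce least upper bounds by itself. The following example
shows what goes wrong when $p$ is not central.

\begin{example}
Identify functionals on $M_2(\mathbb{C})$ with matrices through the trace pairing, and take
\[
    f=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad
    f_+=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad
    \psi=\begin{pmatrix}2&\sqrt2\\ \sqrt2&1\end{pmatrix}.
\]
Both $\psi$ and $\psi-f$ have trace $3$ and determinant $0$, so $\psi\geq0$ and $\psi\geq f$.
However, $\det(\psi-f_+)=-1$, so $\psi\not\geq f_+$.
\end{example}

\section{Extreme stationary states and factors}\label{sec:extreme}
Fix $\varphi\in S_\mu(A)$, let $\pi_\varphi$ be its GNS representation, and put
$M_\varphi=\pi_\varphi(A)''$. By Lemma~\ref{lem:central} with $f=\varphi$, the support $z$ of
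$\varphi$ is central. It is thus the central support of $\pi_\varphi$, so that
$M_\varphi\cong zA^{**}$, and the normal states of $M_\varphi$ correspond to the states
$\psi$ of $A$ with $\psi(z)=1$. We now recover the following equivalences from
\cite[Section~4]{BA26}; see also \cite[Proposition~2.7]{BBHP22} and
\cite[Proposition~4.14]{HK23}.

\begin{cor}
For $\varphi\in S_\mu(A)$, these conditions are equivalent:
\begin{enumerate}
    \item $\varphi$ is extreme in $S_\mu(A)$;
    \item the center of $M_\varphi$ is trivial;
    \item no other element of $S_\mu(A)$ comes from a normal state of $M_\varphi$.
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\Rightarrow$(2). Suppose that $z=z_1+z_2$ with nonzero central projections $z_1,z_2$.
The positive functionals $\varphi(z_i\,\cdot\,)$ are nonzero because $z$ is the support of
$\varphi$, and they are stationary by \eqref{eq:stationary}. They have orthogonal supports and
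their sum is $\varphi$, so $\varphi$ is not extreme.

(2)$\Rightarrow$(3). Let $\psi\in S_\mu(A)$ satisfy $\psi(z)=1$, put $f=\varphi-\psi$, and let
$p$ be the support of $f_+$. Theorem~\ref{thm:simplex} gives $f_+\leq\varphi$, so $p\leq z$.
Since $p$ is central, it is $0$ or $z$, and in both cases $f_+(1)=f(p)=0$. Hence
$\psi-\varphi$ is positive. It vanishes at $1$, so $\psi=\varphi$.

(3)$\Rightarrow$(1). If $\varphi=t\psi_1+(1-t)\psi_2$ with $\psi_1,\psi_2\in S_\mu(A)$ and
$0<t<1$, then $\psi_1(z)=\psi_2(z)=1$, and hence $\psi_1=\psi_2=\varphi$.
\end{proof}

\end{document}
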